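\documentclass[aps,pre,fleqn,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Sharp Entrainment Thresholds for Directed Networks of Coupled Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entrainment of a directed network of phase oscillators by a pacemaker is analyzed rigorously. On every network, the threshold coupling for entrainment with bounded phase lags is given by a mean hitting time of a random walk, up to constants that do not depend on the network. For sinusoidal coupling these constants differ by a factor of two. For random networks of any fixed mean degree $d>1$, whose backward links are retained with probability $\xi>0$, we determine the threshold up to a factor $1+o(1)$. It grows with the network depth $L$ as $b^{L}$, where $b=\xi d\rho/(1-e^{-\xi d\rho})$ and $\rho=1-e^{-d\rho}$. This base is always smaller than the value $1+\xi d$ predicted by Kori and Mikhailov. For $\xi=1$, the threshold divided by the number of nodes has a random limit, given by a nonlinear recursion on a branching tree.
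\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many oscillator populations have to follow a periodic signal that only some of their members receive. The mammalian circadian clock is an example: light acts on one group of neurons in the suprachiasmatic nucleus, and the others are reached through a directed network \cite{reppert02}. How strong the coupling must be for the whole population to follow depends on the architecture of this network.

Kori and Mikhailov studied the question for phase oscillators on directed Erd\H{o}s--R\'enyi (ER) networks \cite{kori04,kori06}. For mean degree $d$, depth $L$, and a fraction $\xi$ of retained backward links, they obtained the entrainment threshold
\begin{equation}
\kappa_{\rm cr}\approx d(1+\xi d)^{L-2}. \label{KM}
\end{equation}
The derivation replaces the network by a regular tree with feedback and linearizes most couplings. It assumes large $\xi d$, and it was supported by simulations. With the same approximation, Masuda, Kawamura, and Kori related the threshold to the inverse stationary probability of a random walk at the forced node, and they tested this relation numerically on other networks \cite{masuda09}. Exact solutions are known for some regular topologies \cite{yamada02,radicchi06}, and there are general sufficient conditions for locking, with and without a pacemaker \cite{wang13,dorfler13}. We know of no earlier rigorous determination of the threshold for the networks of Ref.~\cite{kori06}.

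The associated linear problem is better understood. Stationary distributions and hitting times are known for directed ER graphs whose mean degree grows at least logarithmically \cite{cooper12,vanbelle26}, and for directed configuration models in which the walk always has at least two choices \cite{bordenave18,cai20}. These results do not cover ER networks of fixed mean degree, the thinning of backward links, or nonlinear coupling.

In this paper, we first prove two-sided bounds on the threshold and the relaxation time that hold on every directed network. We then solve the nonlinear problem on the random networks, for all fixed $d>1$ and $0<\xi\le1$. The dependence on the depth is indeed exponential, but with a smaller base than in Eq.~(\ref{KM}). We also find how the prefactor depends on the coupling function and on the realization of the network.

Section~\ref{sec:model} defines the models. Arbitrary networks are treated in Sec.~\ref{sec:general}, and random networks in Sec.~\ref{sec:random}, where the main result is given by Eqs.~(\ref{main})--(\ref{limit}). Sections~\ref{sec:discussion} and \ref{sec:conclusion} contain a discussion and the conclusions. The random-walk estimates are proved in Appendix~\ref{app}.

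\section{The models}
\label{sec:model}

We use the rescaled model of Ref.~\cite{kori06} with infinitely strong coupling to the pacemaker, as in the simulations reported there. The nodes of $S=\{1,\dots,N_1\}$ have phase $\phi_i=t$. The other nodes, called \emph{free}, obey
\begin{equation}
\dot\phi_i=\frac{\kappa}{d}\sum_j A_{ij}\Gamma(\phi_i-\phi_j).
\end{equation}
Here $A_{ij}=1$ if $i$ receives a link (an \emph{input}) from $j$, and $A_{ij}=0$ otherwise. The function $\Gamma$ is smooth and $2\pi$-periodic, with $\Gamma(0)=0$ and $\gamma\equiv-\Gamma'(0)>0$. Nodes that cannot be reached from $S$ never feel the pacemaker and are removed.

Introduce the lags $x_i=t-\phi_i$, and put $f(u)=\Gamma(-u)$ and $\lambda=d/\kappa$. Then $x_i=0$ on $S$, and for free nodes
\begin{equation}
\dot x_i=1-\frac{F_i}{\lambda},\qquad F_i=\sum_jA_{ij}f(x_i-x_j). \label{model}
\end{equation}

We fix a lag bound $\Theta>0$ with two properties. First, $uf(u)>0$ for $0<|u|\le\Theta$. Second, for every $Y\in[0,\Theta]$ and every integer $K\ge0$, the equation
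\begin{equation}
f(Y-y)+Kf(-y)=0 \label{local}
\end{equation}
has only one root $y=R_K(Y)$ in $[0,Y]$. The first property already guarantees that a root exists and that there is none in $(Y,\Theta]$. The second is used only in Sec.~\ref{sec:random}.

Both properties hold if $f$ is strictly increasing on $[-\Theta,\Theta]$, so every $\Gamma$ admits some $\Theta$. For the shifted sine of Ref.~\cite{kori06}, $f(u)\propto\sin(u/2)\cos(u/2-\alpha)$, any $\Theta<\pi-2|\alpha|$ will do, because $f(Y-y)/|f(-y)|$ then decreases in $y$. For $f=\sin$ one has $R_K(Y)=\arg(K+e^{iY})$.

An \emph{entrained state} is a stationary solution of Eq.~(\ref{model}) with all lags in $[0,\Theta]$. The \emph{threshold} $\kappa_{\rm cr}$ is the infimum of the couplings for which such a state exists. The restriction on the lags is relaxed in Sec.~\ref{sec:below}.

The \emph{shell} $V_h$ consists of the nodes at directed distance $h-1$ from $S$, and $N_h=|V_h|$. The \emph{depth} $L$ is the average of $h$ over the nodes. A link is \emph{forward} if it leads from a shell to the next one, and \emph{backward} if it leads to a shallower shell.

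The random networks are those of Ref.~\cite{kori06}. Each ordered pair of $N$ nodes is linked independently with probability $p=d/N$. Each backward link is then retained independently with probability $\xi$, which leaves the shells unchanged. Standard ER networks have $\xi=1$, and directionally biased networks have $\xi<1$.

We keep $d>1$, $\xi\in(0,1]$, and $N_1$ fixed and let $N\to\infty$. Let $\rho$ be the positive root of $\rho=1-e^{-d\rho}$. We condition on $S$ reaching at least $\rho N/2$ nodes, an event whose probability tends to $1-(1-\rho)^{N_1}$. The abbreviation w.h.p.\ means ``with probability tending to one.'' For random quantities, $o(\cdot)$ and $O(\cdot)$ are understood in probability, and $X\asymp Y$ means that $X=O(Y)$ and $Y=O(X)$.

\section{Analytical investigations for arbitrary networks}
\label{sec:general}

In this section the $A_{ij}$ may be any nonnegative weights, and $d$ is just a normalization.

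\subsection{Comparison with a random walk}

Let $X_t$ be the continuous-time walk that jumps from $i$ to $j$ at rate $A_{ij}$. It moves against the links, and its generator is $(\mathcal Lz)_i=\sum_jA_{ij}(z_j-z_i)$. Let $\tau$ be the time at which it hits $S$, and put
\begin{equation}
T=\max_i\E_i\tau .
\end{equation}
The means $z_i=\E_i\tau$ solve the linear system $\mathcal Lz=-1$ at the free nodes, with $z=0$ on $S$.

The Cole--Hopf substitution is a familiar approximate way of linearizing phase equations \cite{kuramoto84,blasius05}. We use it with both signs to obtain exact inequalities. Put
\[
w_-(u)=\frac{1-e^{-cu}}{c},\qquad w_+(u)=\frac{e^{cu}-1}{c}.
\]
There is a $c>0$, depending only on $f$ and $\Theta$, such that
\begin{equation}
w_-(u)\le f(u)/\gamma\le w_+(u)\quad\mbox{for }|u|\le\Theta. \label{sandwich}
\end{equation}
Indeed, $f(u)/(\gamma u)$ and its reciprocal are Lipschitz on this interval and equal to 1 at the origin. Both are therefore at most $1+c|u|/2$ for some $c$. Equation~(\ref{sandwich}) follows because $(e^s-1)/s$ and $s/(1-e^{-s})$ are both at least $1+s/2$ for $s>0$.

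Call a configuration of lags in $[0,\Theta]$ \emph{admissible} if $0\le F_i\le\lambda$ at all free nodes. Entrained states are admissible. For an admissible configuration, write
\[
\Psi=\max_ix_i,\qquad y_i=\Psi-x_i,\qquad \lambda_0=\min_iF_i .
\]
Since $w_\pm(y_j)-w_\pm(y_i)=e^{\pm cy_i}w_\pm(x_i-x_j)$, Eq.~(\ref{sandwich}) gives $\mathcal Lw_-(y)\le\lambda/\gamma$ and $\mathcal Lw_+(y)\ge\lambda_0/\gamma$ at the free nodes. By Dynkin's formula, every stopping time $\tau'\le\tau$ satisfies
\begin{align}
w_-(y_i)&\ge\E_iw_-(y_{X_{\tau'}})-(\lambda/\gamma)\,\E_i\tau', \label{minus}\\
w_+(y_i)&\le\E_iw_+(y_{X_{\tau'}})-(\lambda_0/\gamma)\,\E_i\tau'. \label{plus}
\end{align}

\subsection{The entrained solution}
\label{sec:exist}

Take $\tau'=\tau$. Use Eq.~(\ref{minus}) at a node with $y_i=0$, and Eq.~(\ref{plus}) at a node with $\E_i\tau=T$. This gives
\begin{equation}
w_-(\Psi)\le\lambda T/\gamma\le w_+(\Psi). \label{lag}
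\end{equation}
The left inequality holds for all admissible configurations, and the right one for entrained states.

To construct states, choose a ceiling $\Psi_0\in(0,\Theta]$. By Brouwer's theorem, the map
\[
x_i\mapsto\min\{\Psi_0,\max\{0,x_i+\lambda-F_i\}\}
\]
of the free lags has a fixed point. No free lag vanishes there, since $x_i=0$ would imply $F_i\le0$. If $0<x_i<\Psi_0$, then $F_i=\lambda$. If $x_i=\Psi_0$, then $0\le F_i\le\lambda$. We thus have the following alternative.

(A) \emph{For every $\lambda>0$ and $\Psi_0\in(0,\Theta]$, there is either an entrained state or an admissible configuration with $\Psi=\Psi_0$.}

For $\Psi_0=\Theta$, Eq.~(\ref{lag}) excludes the second case when $\lambda T<\gamma w_-(\Theta)$. Hence, \emph{on every network},
\begin{equation}
\frac{dT}{\gamma w_+(\Theta)}\le\kappa_{\rm cr}\le\frac{dT}{\gamma w_-(\Theta)}, \label{general}
\end{equation}
\emph{and an entrained state exists for every $\kappa$ above the upper bound.}

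For $f=\sin$ the constants can be improved. With $H(s)=2\tan(s/2)$ and $s,s'\in[0,\pi)$,
\[
H(s')-H(s)-\frac{\sin(s'-s)}{\cos^2(s/2)}
=H(s')\frac{\sin^2\frac{s'-s}{2}}{\cos^2(s/2)}\ge0 .
\]
Therefore $\mathcal LH(x)\ge-\lambda/\cos^2(\Psi/2)$ for admissible configurations, and $\mathcal LH(y)\ge\lambda$ for entrained states. Dynkin's formula now replaces Eq.~(\ref{lag}) by $\sin\Psi\le\lambda T\le2\tan(\Psi/2)$. For $\Theta=\pi/2$ we obtain, again on every network,
\begin{equation}
dT/2\le\kappa_{\rm cr}\le dT. \label{two}
\end{equation}
A single free oscillator attains the upper bound.

\subsection{Stability and relaxation}
\label{sec:stability}

Suppose in this subsection that $f'>0$ on $[-\Theta,\Theta]$. Then Eq.~(\ref{model}) is a cooperative system as long as the lags lie in $[0,\Theta]$. The trajectory from $x=0$ increases and stays below every entrained state. It therefore converges to an entrained state if one exists, and otherwise some lag exceeds $\Theta$.

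Small perturbations of an entrained state obey $\dot z=\mathcal L'z/\lambda$, with $z=0$ on $S$. Here $\mathcal L'$ is the generator for the weights $A'_{ij}=A_{ij}f'(x_i-x_j)$. In the maximum norm, the worst-case decay factor after time $t$ is $\max_i\Prob'_i(\tau>t/\lambda)$, so the state is linearly stable. Let $t_{\rm rel}$ be the time at which this factor equals $1/e$. Markov's inequality and the Markov property give
\[
(1-e^{-1})\lambda T'\le t_{\rm rel}\le e\lambda T',
\]
where $T'$ is the largest mean hitting time for $A'$.

The same lags form an entrained state of the network $A'$ with the coupling function $f/f'$. Applying Eq.~(\ref{lag}) to both networks shows that $\lambda T'$ and $\lambda T$ are both within constant factors of $\Psi$. Thus, \emph{on every network},
\begin{equation}
C^{-1}\kappa_{\rm cr}/\kappa\le t_{\rm rel}\le C\kappa_{\rm cr}/\kappa, \label{relax}
\end{equation}
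\emph{where $C$ depends only on $f$ and $\Theta$.} A relation of this kind was found in the tree approximation in Ref.~\cite{kori06}.

\section{Entrainment in standard and directionally biased random networks}
\label{sec:random}

\subsection{The limiting forest}

Near $S$, the forward links form $N_1$ independent Galton--Watson trees with Poisson($d$) offspring. We also write $V_1,V_2,\dots$ for the generations of this forest. Each node $v$ other than a root has an independent Poisson($\xi d\rho$) number $K_v$ of inputs from the distant part of the network. Define $b$ by
\begin{equation}
\frac1b=\E\frac{1}{1+K},\qquad\mbox{so that}\quad b=\frac{\xi d\rho}{1-e^{-\xi d\rho}} . \label{b}
\end{equation}
Then $1<b\le d$, with $b=d$ for $\xi=1$. We also put $1/b_2=\E(1+K)^{-2}$, so that $b_2>b$. Moments in this subsection refer to the forest before conditioning on survival.

If $v$ descends from $u$, let $q(u,v)$ be the product of the factors $1/(1+K)$ along the path from $u$ to $v$, with $u$ excluded. Put $q(u,u)=1$, and $q(u,v)=0$ in all other cases. This is the probability that the walk goes from $v$ straight to $u$. We write $q_v$ when $u$ is the root of $v$. Let
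\begin{equation}
M_u=\lim_{h\to\infty}(b/d)^{h-1}\sum_{v\in V_h}q(u,v).
\end{equation}
The sequence is an additive martingale \cite{biggins77}; such limits also describe stationary distributions in Ref.~\cite{bordenave18}. The variances of its increments decay geometrically with ratio $b^2/(db_2)<1$, so it converges almost surely and in mean square. The probability that $M_u=0$ is a fixed point, smaller than 1, of the offspring generating function. Hence $M_u>0$ almost surely when $u$ has infinitely many descendants.

The limits satisfy
\begin{equation}
M_u=\sum_{v\ {\rm child\ of}\ u}\frac{M_v}{1+K_v}. \label{rec}
\end{equation}
Put $\Sigma_n=\sum_{u\in V_n}M_u$. Then $\sum_{u\in V_n}M_uq_u=\Sigma_1$. The sum $\sum_{u\in V_n}M_uq_u^2$ has mean $N_1(b/b_2)^{n-1}$ and thus tends to zero almost surely. By the Cauchy--Schwarz inequality, $\Sigma_n\to\infty$ whenever the forest is infinite.

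We next solve the oscillator equations on the forest, with all distant inputs at lag $\Psi$. Put $Y_u=\Psi$ at the roots, and
\begin{equation}
Y_v=R_{K_v}(Y_u)\quad\mbox{for a child $v$ of $u$}. \label{Y}
\end{equation}
These functions of $\Psi\in[0,\Theta]$ are continuous, because the root of Eq.~(\ref{local}) is unique. Equations~(\ref{local}) and (\ref{sandwich}) imply
\[
w_-(Y_v)\ge\frac{w_-(Y_u)}{1+K_v},\qquad w_+(Y_v)\le\frac{w_+(Y_u)}{1+K_v}.
\]
Let $\mathcal M_n^\pm(\Psi)=\sum_{u\in V_n}M_uw_\pm(Y_u)$. By Eq.~(\ref{rec}), $\mathcal M_n^-$ increases with $n$ and $\mathcal M_n^+$ decreases. Since $Y_u\le q_uw_+(\Theta)$, their difference is at most a constant times $\sum_{u\in V_n}M_uq_u^2$. They therefore converge, uniformly in $\Psi$, to a common continuous limit $\mathcal M(\Psi)$, and
\begin{equation}
\Sigma_1w_-(\Psi)\le\mathcal M(\Psi)\le\Sigma_1w_+(\Psi). \label{Mbound}
\end{equation}
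The sums $\sum_{u\in V_n}M_uY_u$ have the same limit. Replacing each $M_u$ by its conditional mean $(b/d)^{n-1}$ changes them by a term of variance $O([b^2/(db_2)]^n)$. So, for each $\Psi$, almost surely
\begin{equation}
\mathcal M(\Psi)=\lim_{n\to\infty}(b/d)^{n-1}\sum_{u\in V_n}Y_u(\Psi). \label{M}
\end{equation}
We write $\mathcal M_*=\max_{0\le\Psi\le\Theta}\mathcal M(\Psi)$.

\subsection{The entrainment threshold}

The following facts are proved in Appendix~\ref{app}. The network can be coupled with the forest, conditioned to be infinite, and there are a random number $\Lambda$ and a nonempty set $J$ of nodes, such that the following hold for every fixed $n$.

(W1) $\Lambda\asymp b^L$ and $L=\log_dN+O(1)$. For $\xi=1$, $\Lambda=[\rho\sigma+o(1)]N$, where
\begin{equation}
\sigma=\frac{1}{e^{d\rho}-1}\sum_{k\ge1}\frac{(d\rho)^k}{k\,k!}. \label{sigma}
\end{equation}

(W2) W.h.p.\ the first $n$ shells, with their forward links, agree with the forest and are disjoint from $J$. Each free node $v$ in them has $K_v$ further inputs, all from $J$. The mean time to reach $J\cup S$ is $o(\Lambda)$, uniformly in the starting node.

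(W3) Let $\tau_n$ be the hitting time of $V_n$. Uniformly in $j\in J$ and $u\in V_n$,
\[
\E_j\tau_n=[1+o(1)]\frac{\Lambda}{\Sigma_n},\quad
\Prob_j(X_{\tau_n}=u)=\frac{M_u}{\Sigma_n}+o(1).
\]
In particular, (W2) and (W3) give $T=[1+o(1)]\Lambda/\Sigma_1$.

Consider admissible configurations with $\lambda\Lambda\le C$, for an arbitrary constant $C$. This is sufficient, since Eq.~(\ref{lag}) gives $\lambda\Lambda=O(1)$ for all entrained states. All errors below are uniform over these configurations.

Start the walk at a node with $y_i=0$ and stop it on $J\cup S$. By Eq.~(\ref{minus}) and (W2), some node of $J\cup S$ has $y=o(1)$. Since $y$ is largest on $S$, this node can be chosen in $J$. Start the walk again from there and stop it at $\tau_n$. Equation~(\ref{minus}) and (W3) give
\begin{equation}
\sum_{u\in V_n}M_uw_-(y_u)\le\lambda\Lambda/\gamma+o(1). \label{lower}
\end{equation}
For any $j\in J$, Eq.~(\ref{plus}) gives
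\begin{equation}
\Sigma_nw_+(y_j)+\lambda_0\Lambda/\gamma\le\sum_{u\in V_n}M_uw_+(y_u)+o(1). \label{upper}
\end{equation}
We have $w_+\le e^{c\Theta}w_-$ on $[0,\Theta]$. The two inequalities therefore imply $y_j\le Ce^{c\Theta}/(\gamma\Sigma_n)+o(1)$. As $n$ is arbitrary and $\Sigma_n\to\infty$,
\[
\max_{j\in J}y_j=o(1).
\]
Thus all the distant inputs have asymptotically the maximal lag $\Psi$.

Now let $v$ be a free node in the first $n$ shells, with parent $u$. Since $0\le F_v\le\lambda=o(1)$, we obtain
\[
f(y_u-y_v)+K_vf(-y_v)=o(1).
\]
By compactness and uniqueness of the root, induction over the shells gives $y_v=Y_v(\Psi)+o(1)$. We insert this into Eqs.~(\ref{lower}) and (\ref{upper}) and let $n$ grow. Every admissible configuration then satisfies $\lambda\Lambda\ge\gamma\mathcal M(\Psi)-o(1)$, and every entrained state satisfies
\begin{equation}
\lambda\Lambda=\gamma\mathcal M(\Psi)+o(1). \label{response}
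\end{equation}

Fix $\epsilon>0$. By Eq.~(\ref{response}), w.h.p.\ no entrained state has $\lambda\Lambda\ge(1+\epsilon)\gamma\mathcal M_*$. For $\lambda\Lambda\le(1-\epsilon)\gamma\mathcal M_*$, apply alternative (A) with $\Psi_0$ a maximizer of $\mathcal M$. Its second case is impossible, so an entrained state exists for all such $\lambda$. This proves our main result.

\emph{For all fixed $d>1$, $0<\xi\le1$, and $N_1\ge1$, the entrainment transition is sharp, and it occurs at}
\begin{equation}
\kappa_{\rm cr}=[1+o(1)]\frac{d\Lambda}{\gamma\mathcal M_*}
=[1+o(1)]\frac{\Sigma_1}{\gamma\mathcal M_*}\,dT . \label{main}
\end{equation}
\emph{With $b$ given by Eq.~(\ref{b}), its order of magnitude is}
\begin{equation}
\kappa_{\rm cr}\asymp b^{L}\asymp N^{\ln b/\ln d}. \label{depth}
\end{equation}
\emph{For standard ER networks,}
\begin{equation}
\frac{\kappa_{\rm cr}}{N}\longrightarrow\frac{d\rho\sigma}{\gamma\mathcal M_*}
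\quad\mbox{\emph{in distribution}}. \label{limit}
\end{equation}

Under the assumption of Sec.~\ref{sec:stability}, Eq.~(\ref{relax}) also gives $t_{\rm rel}\asymp b^L/\kappa$.

\subsection{States with large lags}
\label{sec:below}

The law (\ref{depth}) does not rely on the bound on the lags. Consider any real stationary solution of Eq.~(\ref{model}) with $|x_i-x_j|\le\Theta$ on each link into a free node. The lags may now accumulate along paths.

By Eq.~(\ref{sandwich}), $z=e^{-cx}$ satisfies $\mathcal Lz\ge(c\lambda/\gamma)z$. Optional stopping gives $z_j\le\E_je^{-c\lambda\tau/\gamma}$. For $j\in J$ and all $t$,
\[
[1-o(1)]T\le\E_j\tau\le t+T\,\Prob_j(\tau>t).
\]
Hence $\Prob_j(\tau\le t)\le t/T+o(1)$, and so $z_j\le\gamma/(c\lambda T)+o(1)$.

Let $V_n$ be the first shell containing a free node with $K_v\ge1$, and let $j\in J$ be an input of this node. Then $n=O(1)$ and $z_j\ge e^{-cn\Theta}$. It follows that $\lambda T=O(1)$. The threshold for this wider class of states is therefore also of order $b^L$.

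\subsection{Comparison with the global tree approximation}

Equation~(\ref{KM}) amounts to giving every node exactly $\xi d$ backward inputs. The true base is the harmonic mean of $1+K$, and Jensen's inequality gives $b<1+\xi d\rho<1+\xi d$. At fixed $d$ and $\xi$, Eq.~(\ref{KM}) thus overestimates the threshold by a positive power of $N$.

For $d=10$ and $\xi=1$, the base is 10 instead of 11. This difference is slight at the small depths simulated in Ref.~\cite{kori06}. For $d=10$ and $\xi=0.1$, the base is about $1.58$ instead of 2. For sparse feedback, $b-1\simeq\xi d\rho/2$, which is less than half of the value suggested by Eq.~(\ref{KM}).

The limit in Eq.~(\ref{limit}) is not a constant. Indeed, $\Sigma_1$ is compound Poisson by Eq.~(\ref{rec}), so it is unbounded, and by Eq.~(\ref{Mbound}) so is $\mathcal M_*$.

A deterministic value is recovered if we put $\xi=1$ and let $d\to\infty$ in Eq.~(\ref{limit}). The quantities $(1+K)w_\pm(R_K(\Psi))$ are bounded and tend uniformly to $f(\Psi)/\gamma$ as $K\to\infty$. The sum $\Sigma_1=\sum_{u\in V_2}M_u/(1+K_u)$ has mean $N_1$ and vanishing variance, and its terms with $K_u\le d/2$ have vanishing total mean. Thus $\mathcal M_2^\pm$, and hence $\mathcal M$, tend to $N_1f/\gamma$. Since $d\rho\sigma\to1$, the limit of $\kappa_{\rm cr}/N$ tends to $1/(N_1\max_{[0,\Theta]}f)$. When this maximum is 1, the rough estimate $\kappa_{\rm cr}\sim N/N_1$ of Ref.~\cite{kori06} becomes exact, and it does not depend on the shape of $\Gamma$.

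\section{Discussion of biological aspects}
\label{sec:discussion}

Kori and Mikhailov suggested that a hierarchical clock network balances the ability to follow the environment against autonomy \cite{kori06}. In this model, Eq.~(\ref{relax}) shows that the tradeoff cannot be avoided by any wiring. At given coupling, the width of the entrainment window and the rate of recovery from small phase shifts are proportional, up to fixed constants.

Equation~(\ref{main}) separates two effects of the architecture. Feedback throughout the network sets the scale $\Lambda$. The connections near the forced cells set the factor $\mathcal M_*$, whose fluctuations persist in large networks when few cells are forced. Applying these statements to real tissue would require allowing for noise and for unequal natural frequencies.

\section{Conclusions}
\label{sec:conclusion}

On every directed network, one mean hitting time determines the entrainment threshold up to constants, Eqs.~(\ref{general}) and (\ref{two}). On standard and directionally biased ER networks, the threshold is given by Eq.~(\ref{main}) and grows as $b^L$. For standard networks it has the limit law (\ref{limit}).

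Several questions are not settled here. We do not treat locked states whose phases wind around cycles of the network. Stability is proved only when $f'>0$ on $[-\Theta,\Theta]$; for larger $\Theta$ the results concern existence. Convergence from arbitrary initial phases is not addressed. Finally, for $\xi<1$ we show that $\Lambda/b^L$ is of order one but do not find its distribution.

\appendix

\section{Hitting times in the random networks}
\label{app}

Here we prove (W1)--(W3). Put
\[
\delta=\frac{\ln b}{5\ln d}\le\frac15,\qquad h_0=\lfloor\delta\log_dN\rfloor,
\]
and $W=V_1\cup\dots\cup V_{h_0}$. The set $J$ consists of the sources of the nonforward inputs of the free nodes of $W$. The letter $C$ denotes constants. A probability is \emph{negligible} if it is smaller than every power of $N$.

We use the following standard facts \cite{karp90,bollobas01}. The shell populations have the same law as in the undirected ER graph. So w.h.p.\ there are $\rho N+O(N^{2/3})$ reachable nodes and $O(\ln N)$ shells. All degrees are at most $\ln N$ w.h.p. In a directed ER graph whose mean degree tends to $d>1$, w.h.p.\ every node has either $O(\ln N)$ or at least $N/C$ ancestors. If the mean degree is at most a constant below 1, the numbers of ancestors and descendants have exponential tails, and w.h.p.\ each strongly connected component is a node or a simple cycle.

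\subsection{The shells}

Let $s_h=(N_1+\dots+N_h)/N$. Fix $s_*\in(1-1/d,\rho)$, and let $h_1$ be the first $h$ with $s_h\ge s_*$. Given the earlier shells, $N_{h+1}$ is binomial with parameters $N(1-s_h)$ and $1-(1-p)^{N_h}$.

The forward links in $W$ can be coupled with the forest with error $N^{2\delta-1+o(1)}$. In particular, $N_{h_0}\asymp d^{h_0}$. For $h_0\le h<h_1$, Chernoff's bound shows that $N_{h+1}$ equals its conditional mean up to a factor $1+O(N^{-\delta/3})$. Hence $N_{h+1}/N_h=d[1+O(s_h+N^{-\delta/3})]$ and $s_{h+1}=1-e^{-ds_h}+o(1)$. The growth is geometric until $s_h$ reaches a small constant, and boundedly many further steps take it past $s_*$. Consequently, uniformly in $h_0\le h\le h_1$,
\begin{equation}
N_h\asymp Nd^{h-h_1},\quad d^{h_1}\asymp N,\quad\sum_{h\le h_1}s_h=O(1). \label{shells}
\end{equation}

The shells beyond $h_1$ form the \emph{tail}. The links among the nodes outside the first $h_1$ shells have not yet been examined, and they form an ER graph of mean degree at most $d(1-s_*)<1$. For a tail node, $h-h_1$ is at most its number of ancestors in this graph, counting the node itself. With Eq.~(\ref{shells}), this gives $L=h_1+O(1)$.

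Every cycle in the tail contains a nonforward link. The node receiving it also has a forward input, which lies outside the strongly connected component. The walk therefore leaves the cycle for good with probability at least $1/2$ on each turn. So the mean time to leave the tail is at most twice the number of ancestors just considered. It is $O(\ln N)$ from every node, and its sum over all starting nodes is $O(N)$.

Given the shells, the inputs of different nodes are independent. A node of $V_h$ receives a link from each node of $V_{h-1}$ with probability $p$, conditioned on receiving at least one. It receives one from each other node of $V_h$ with probability $p$, and from each deeper node with probability $\xi p$. For a free node of $W$, the number of nonforward inputs is thus within $O(N^{-1/3})$ of Poisson($\xi d\rho$) in total variation. Since $|W|=O(N^{1/5})$, the coupling extends to the numbers $K_v$. W.h.p.\ $J$ is nonempty and disjoint from $W$. This proves the first two assertions of (W2).

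Let $\pi_h$ be the expected fraction of forward inputs of a node of $V_h$, given the shells. For $h\le h_1$ it is bounded away from zero and equals $b^{-1}[1+O(s_h+N^{-1/3})]$. Put $r_h=\pi_hN_h/N_{h-1}$. By Eq.~(\ref{shells}),
\begin{equation}
r_{k+1}\cdots r_h\asymp(d/b)^{h-k},\quad h_0\le k\le h\le h_1. \label{prod}
\end{equation}

\subsection{Decomposition into runs}

For the free nodes in the first $h_1$ shells, replace each possible nonforward input of probability $r$ by a Poisson number of parallel links with mean $r/(1-r)$, allowing loops. Conditioning on the absence of loops and parallel links restores the model. Given the shells, this event has probability at least $1/C$. Statements that hold w.h.p.\ may therefore be proved in the modified model.

We expose this model in two stages. Stage one reveals the shells, all forward links, all inputs of the tail, and the number of nonforward inputs of each remaining node. Stage two reveals the sources of these inputs. They are independent. For a node of $V_h$ they have a law $\nu_h$ that is supported on the shells $h,h+1,\dots$ and lies between $1/(CN)$ and $C/N$ there.

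A \emph{stub} is a nonforward input of a node in one of the shells $h_0+1,\dots,h_1$. A \emph{run} is a piece of the walk that starts outside $W$ and ends when the walk takes a stub or reaches $W$. Its law depends only on stage one. For the run from $v$, let $g(v)$ be the probability of reaching $W$, and let $\ell(v)=O(\ln N)$ be the mean duration.

Take $h_0\le k\le h_1$ and a function $\chi:V_k\to[0,1]$. Let $\hat\chi(v)$ be the expected value of $\chi$ at the node of $V_k$ visited by the run from $v$, counting zero if there is none. Put $Z_k=\sum\chi$, and $Z_h=\sum_{v\in V_h}\hat\chi(v)$ for $k<h\le h_1$. Given the inputs of the shallower shells, $Z_h$ is a sum of independent variables in $[0,1]$ with total mean $r_hZ_{h-1}$. By Bernstein's inequality,
\begin{equation}
|Z_h-r_hZ_{h-1}|\le r_hZ_{h-1}/\ln^2N+\ln^5N \label{bern}
\end{equation}
except with negligible probability.

The sum of $\hat\chi$ over the tail is $\sum_{j\in V_{h_1}}\omega_j\hat\chi(j)$. Here $\omega_j$ is the sum, over starting nodes in the tail, of the probability of entering $V_{h_1}$ at $j$. Counting descendants gives $\omega_j=O(\ln^2N)$. Given the shells, the $\omega_j$ are independent of the $\hat\chi(j)$, and by symmetry they have bounded mean.

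Define
\[
a=b^{h_0-h_1}\le N^{-4\delta+o(1)},\quad\eta=aN^{-\delta}\ge N^{-1-o(1)}.
\]
We draw three conclusions from Eqs.~(\ref{shells})--(\ref{bern}). First, take for $\chi$ the indicator of one node. For every starting law bounded by $C/N$, and every node $i$ in the shells $h_0,\dots,h_1$,
\begin{equation}
\Prob(\mbox{the run visits }i)\le N^{o(1)}\eta. \label{eta}
\end{equation}
Second, take $\chi=1$ on $V_{h_0}$. Then $Z_h\asymp Na(b/d)^{h_1-h}$, and so
\begin{equation}
a/C\le\nu_h(g)\le(h_1-h+1)\,O(a) \label{g}
\end{equation}
uniformly in $h_0<h\le h_1$, where $\nu(g)$ denotes the mean of $g$ under $\nu$. Third, take $\chi=1$ on $V_k$. Given the shells, $\sum_v\hat\chi(v)$ has mean $O(N(h_1-k+1)b^{k-h_1})$. Hence
\begin{equation}
\sum_{k}(h_1-k+1)\sum_v\Prob_v(\mbox{the run visits }V_k)=O(N). \label{weighted}
\end{equation}

Whenever the walk reaches $W$, restart it from a new sample of $\nu_{h_1}$. Let $U_0,U_1,\dots$ be the starting points of its runs. We compare this chain with the \emph{resampled chain}, which draws a new source each time a stub is used. The laws $\nu_h$ have a common part on $V_{h_1}$ of mass at least $1/C$. The resampled chain therefore converges geometrically to a stationary law $\bar\nu$.

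This law is a mixture of the $\nu_h$. For $h<h_1$, the weight of $\nu_h$ is at most the probability that a run from $\bar\nu$ visits $V_h$. Equations~(\ref{g}) and (\ref{weighted}) thus give $\bar\nu(g)\asymp a$. Equation~(\ref{weighted}) and the bound on the time in the tail give $\bar\nu(\ell)=O(1)$. Also $\bar\nu(\ell)\ge1/C$, since $N_{h_1}\asymp N$ and there are $O(N)$ links. We put
\begin{equation}
T_0=\bar\nu(\ell)/\bar\nu(g)\asymp1/a .
\end{equation}

In the next two subsections we fix an outcome of stage one with these properties. Moments over stage two are computed by generating several walks together with the network, a method taken from Ref.~\cite{bordenave18}.

\subsection{Spreading of the walk}

Put $m=\lceil\ln^2N\rceil$ and fix $\varepsilon\in(0,\delta/4)$. We show that w.h.p., for all $v\notin W$ and all stubs $e$,
\begin{equation}
\Prob_v(\mbox{run number $m$ ends with }e)\le N^\varepsilon\eta. \label{spread}
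\end{equation}

Fix $v$, $e$, and an integer $k>3/\varepsilon$. The $k$th moment of the left side is the probability that $k$ independent walks from $v$ all end run number $m$ with $e$. Generate these walks one after another, drawing sources only when needed.

A run is \emph{fresh} if its starting point has just been drawn; this includes restarts. A stub is \emph{heavy} for a node if the run from that node ends with it with probability at least $1/(4km)$. The \emph{trace} of a fresh run consists of the stubs heavy for its starting point and of the stub, if any, with which it ends. A fresh run is a \emph{collision} if its trace contains $e$, a stub used earlier, or a stub of an earlier trace.

There are only $N^{o(1)}$ such stubs. By Eq.~(\ref{eta}) and Markov's inequality, a collision has conditional probability at most $N^{o(1)}\eta$. So the probability of $k$ or more collisions is at most $(N^{o(1)}\eta)^k$.

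If there are fewer, some walk has no collision. A fresh run that is not a collision does not end with $e$, and the next run is again fresh. This walk can therefore end with $e$ only if it has no fresh run. Its first $m-1$ runs must then all end in the set $B$ of stubs whose sources were drawn by earlier walks. We claim that this has negligible conditional probability whenever fewer than $k$ collisions have occurred before.

Call a stub of $B$ \emph{regular} if its source was drawn directly after a fresh run that was not a collision. Each beginning of a walk and each collision accounts for at most one irregular stub, so there are at most $2k$ of them. Let $E\subset B$ consist of the stubs whose source, when drawn, started either a collision or a run with an irregular stub in its trace. The traces of noncolliding fresh runs are disjoint, so $|E|\le3k$. Moreover, each regular stub lies in the trace of the run that it ended. For a stub in $B\setminus E$, it follows that at most one stub of $B$ is heavy for its source.

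A run visits each of the shells up to $h_1$ at most once. At a node carrying $r$ stubs of a given set, it avoids them with probability at least $1/(1+r)\ge2^{-r}$, because the node has a forward input. Thus every run avoids $E$ with probability at least $2^{-3k}$, and it ends with any given stub with probability at most $1/2$. After a stub of $B\setminus E$, the next run ends in $B$ with probability at most $1/2+|B|/(4km)\le3/4$. So two consecutive runs both end in $B$ with probability at most $1-2^{-3k-2}$. This proves the claim.

The $k$th moment is therefore at most $(N^{o(1)}\eta)^k$. Markov's inequality and a union bound over the $O(N^2)$ pairs $(v,e)$ give Eq.~(\ref{spread}).

\subsection{Comparison with the resampled chain}

Put $m'=m^2+m$. Let $G$ be a function with values in $[0,1]$, determined by stage one, such that
\begin{equation}
\mu\equiv\bar\nu(G)\ge N^{3\varepsilon}\eta,\qquad\max_{h>h_0}\nu_h(G)\le N^{o(1)}\mu. \label{cond}
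\end{equation}
We show that w.h.p., uniformly in $v\notin W$,
\begin{equation}
D_v\equiv\E_vG(U_{m'})=[1+o(1)]\mu. \label{average}
\end{equation}

Generate $k\le\lceil m/\mu\rceil$ walks from $v$ in turn, each up to $U_{m'}$. The set $B$ of stubs with known sources has at most $km'\le N^{-3\varepsilon+o(1)}/\eta$ elements. Let $\mathcal E$ be the event (\ref{spread}). On $\mathcal E$, the probability that the first $m^2$ runs of the next walk all end in $B$ is at most $N^{-\varepsilon m}$. This probability is determined by the sources already drawn. In bounding expectations restricted to $\mathcal E$, we may therefore discard all histories for which it is larger.

So, up to a negligible error, the next walk makes a fresh draw within $m^2$ runs. From then on it agrees with the resampled chain, unless it uses a stub whose source is known. By Eq.~(\ref{eta}), this failure has probability at most $kN^{o(1)}\eta$. The resampled chain has at least $m$ steps in which to converge, so its final law differs negligibly from $\bar\nu$.

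For $k=m$ the failure probability is $o(\mu)$. Given the earlier walks, $G(U_{m'})$ then has mean at most $[1+o(1)]\mu$. Hence
\[
\E(D_v^m;\mathcal E)\le\{[1+o(1)]\mu\}^m .
\]
For $k=\lceil m/\mu\rceil$ the failure probability is at most $N^{-3\varepsilon+o(1)}$. Failure is decided before the last draw of the resampled chain, and this draw has one of the laws $\nu_h$. By Eq.~(\ref{cond}), failure thus lowers the mean of $G(U_{m'})$ by at most $o(\mu)$. Hence
\[
\E((1-D_v)^k;\mathcal E)\le\{1-[1-o(1)]\mu\}^k .
\]
By Markov's inequality, a fixed relative deviation of $D_v$ from $\mu$ on $\mathcal E$ has probability at most $e^{-m/C}$. A union bound over $v$ proves Eq.~(\ref{average}).

Condition (\ref{cond}) clearly holds for $G=\ell/\max\ell$. It also holds w.h.p.\ for $G=\hat\chi$, where $\chi:V_{h_0}\to[0,1]$ is determined by the forest in $W$ and $\|\chi\|_1\equiv\sum\chi\ge N^{4\varepsilon}$. To see this, write $\bar\nu(\hat\chi)=\sum_u\chi(u)P_u$, where $P_u\le N^{o(1)}\eta$ is the probability that a run from $\bar\nu$ ends at $u$. The law of stage one is unchanged if the nodes of $V_{h_0}$ are permuted as sources of the links into $V_{h_0+1}$. This permutes the $P_u$ and leaves $\chi$ fixed. Under a uniform permutation the sum has mean $\bar\nu(g)\|\chi\|_1/N_{h_0}\asymp\eta\|\chi\|_1$ and variance at most $N^{o(1)}\eta^2\|\chi\|_1$. Therefore
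\begin{equation}
\bar\nu(\hat\chi)=[1+o(1)]\,\bar\nu(g)\|\chi\|_1/N_{h_0}. \label{perm}
\end{equation}
Together with Eq.~(\ref{eta}), this gives Eq.~(\ref{cond}). The case $\chi=1$ is $G=g$.

\subsection{Hitting times and hitting distributions}

Let $\mathcal N$ be a number of runs that is a stopping time with finite mean. Equation~(\ref{average}) and the Markov property give
\begin{equation}
\E\!\sum_{n<\mathcal N+m'}\!G(U_n)=\E\!\sum_{n<m'}\!G(U_n)+[1+o(1)]\bar\nu(G)\E\mathcal N. \label{wald}
\end{equation}

Suppose that $U_0$ is drawn from a fixed law bounded by $C/N$. Each $U_n$ equals $U_0$ or the result of a fresh draw made by that time. The average of $\sum_{n<m'}g(U_n)$ over the walk and stage two is therefore at most $m'^2N^{o(1)}a$. By Markov's inequality, w.h.p.\ $\E\sum_{n<m'}g(U_n)\le N^{o(1)}a$ for the starting law $\nu_{h_1}$ and for the uniform law outside $W$. The $N^{\delta+o(1)}$ nodes of $J$ are drawn independently of the sources of the stubs. So the same expectation is at most $N^{-3\delta+o(1)}$ for all starting nodes in $J$.

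Let $\tau_W$ be the hitting time of $W$, and let $\mathcal N$ be the number of runs up to that time. Then $U_{\mathcal N}$ has law $\nu_{h_1}$, so the last $m'$ terms on the left of Eq.~(\ref{wald}) are covered by the bound just given when $G\le g$. For $G=\ell$, any $m'$ terms sum to $O(m'\ln N)=o(T_0)$.

For $G=g$, $\ell$, and $\hat\chi$, the expectation of $\sum_{n<\mathcal N}G(U_n)$ equals 1, $\E\tau_W$, and $\E\chi(X_{\tau_W})$, respectively. The first choice gives $\bar\nu(g)\E\mathcal N\le1+o(1)$, with equality for starting nodes in $J$. The other two, with Eq.~(\ref{perm}), give uniformly in $j\in J$
\begin{gather}
\max_v\E_v\tau_W=[1+o(1)]T_0,\quad\E_j\tau_W=[1+o(1)]T_0, \label{hitW}\\
\E_j\chi(X_{\tau_W})=[1+o(1)]\|\chi\|_1/N_{h_0}. \label{entry}
\end{gather}

Fix $n$ and $u\in V_n$. If $u$ has finitely many descendants in the forest, then w.h.p.\ $q(u,\cdot)$ vanishes on $V_{h_0}$. Otherwise its sum over $V_{h_0}$ is $[M_u+o(1)](d/b)^{h_0-1}$ with $M_u>0$. Its maximum is $O((d/b_2)^{h_0/2})$, as is seen by taking the mean of its sum of squares. Since $db_2>b^2$, the sum exceeds the maximum by a factor of at least $N^{4\varepsilon}$, provided that $\varepsilon$ is small. Equation~(\ref{entry}) thus applies to $q(u,\cdot)$ divided by its maximum. Define
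\[
\Lambda=N_{h_0}T_0(b/d)^{h_0-1}\asymp b^{h_0}T_0\asymp b^L .
\]

Divide the walk from $j\in J$, now without restarts, into rounds. In each round it reaches $W$ and then moves along forward links toward $S$. The round ends when it arrives in $V_n$ or takes a nonforward link to $J$. The second part has mean duration at most $h_0=o(T_0)$. From any node of $J$, a round therefore has mean duration $[1+o(1)]T_0$, and it ends at $u\in V_n$ with probability $[M_u+o(1)]T_0/\Lambda$. Summing over the rounds proves (W3). The last assertion of (W2) follows from Eq.~(\ref{hitW}), since $T_0=o(\Lambda)$.

\subsection{The constant for standard networks}

It remains to evaluate $\Lambda=N_{h_0}T_0$ for $\xi=1$. We compute $\Prob(\tau_W\le t)$ in two ways, for $t=N^\varepsilon$ and a uniform starting node outside $W$.

Let $\mathcal N$ be the number of runs of the restarted walk begun by time $t$. Let $I(t)$ be the expected number of its arrivals in $W$ by that time. Equation~(\ref{wald}) with $G=\ell$ gives $\bar\nu(\ell)\E\mathcal N=[1+o(1)]t$. For $G=g$, the right side of that equation is then $[1+o(1)]t/T_0$.

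Since $\max\ell=O(\ln N)$, run durations have exponential tails on that scale. Up to a negligible error, the left side of Eq.~(\ref{wald}) therefore lies between $I(t)$ and $I(t+\ln^8N)$. Using this at $t$ and at $t-\ln^8N$ gives $I(t)=[1+o(1)]t/T_0=o(1)$. The same holds for the starting law $\nu_{h_1}$, so repeated arrivals contribute only $o(I(t))$. Thus
\begin{equation}
\Prob(\tau_W\le t)=[1+o(1)]\,t/T_0. \label{short}
\end{equation}

For the second computation, return to the original ER graph and condition only on its first $h_0$ shells, with $N_{h_0}=N^{\delta+o(1)}$. Delete the shells before $V_{h_0}$. The remaining $N'$ nodes form an unconditioned ER graph of mean degree $d'=pN'$. Put $\beta=N_{h_0}/N'$.

A remaining node is reachable from $S$ exactly when its set of ancestors, itself included, meets $V_{h_0}$. By symmetry, an ancestor set of size at least $N/C$ misses $V_{h_0}$ with negligible probability. So w.h.p.\ reachability is decided correctly at every node by a backward search that succeeds on meeting $V_{h_0}$ or on finding $\ln^2N$ nodes.

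Pick one of the $N'$ nodes uniformly, and generate the walk from it using this test. Up to time $t$, at most $tN^{o(1)}$ nodes are examined, except with negligible probability. The exploration can be coupled with that of a Poisson($d'$) tree of ancestors whose nodes are flagged independently with probability $\beta$. The error is $t^2N^{-1+o(1)}=o(t\beta)$.

Call a node of this tree alive if its subtree is infinite or contains a flag. This has probability $\rho'$, where $1-\rho'=(1-\beta)e^{-d'\rho'}$, so $\rho'\to\rho$. An alive unflagged node has a Poisson($d'\rho'$) number of alive children, conditioned to be positive. Their subtrees are independent copies of an alive tree. Each node visited is therefore flagged with conditional probability $\beta/\rho'$. The holding times are independent and identically distributed, with mean tending to $\sigma$ of Eq.~(\ref{sigma}). As $t\to\infty$ and $t\beta\to0$, the probability of starting alive and meeting a flag by time $t$ is $[1+o(1)]t\beta/\sigma$.

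The same estimate holds for a second walk, given the exploration made by the first. By Chebyshev's inequality, it therefore holds w.h.p.\ for the given network. Starting nodes in $V_{h_0}$ contribute only $\beta$. Dividing by the fraction $\rho+o(1)$ of reachable starting nodes, we find
\[
\Prob(\tau_W\le t)=[1+o(1)]\frac{tN_{h_0}}{\rho\sigma N}.
\]
Comparison with Eq.~(\ref{short}) gives $\Lambda=[\rho\sigma+o(1)]N$, which completes the proof of (W1).

\end{document}
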